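# The sharp bound for $(\mathbb Z_2)^k$-actions with $w(F)=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Lü (2005) states that a $(\mathbb Z_2)^k$-action on a closed $n$-manifold bounds equivariantly if its fixed set $F$ has $w(F)=1$, has the linear independence property, and satisfies $n>2^k\dim F$. We show that this statement is false for every $k\ge2$. We give a short proof that it holds, with the other hypotheses unchanged, when $2^k$ is replaced by $2^{k+1}-2$. This constant is best possible for every $k$.

## 1. Introduction

Manifolds and actions are smooth, and cohomology has coefficients in $\mathbb F_2$. Let $G=(\mathbb Z_2)^k$ with $k\geq 1$, and put
$$V=\operatorname{Hom}(G,\mathbb F_2)=H^1(BG),\qquad R=H^*(BG)=\operatorname{Sym}V.$$
Let $K$ be the fraction field of $R$. We identify $\rho\in V$ with the real character $g\mapsto(-1)^{\rho(g)}$.

Let $G$ act on a closed $n$-manifold $M$ with fixed set $F$, and let $\dim F$ be the largest dimension of a component. The *type* of a fixed point is the function $q:V\to\mathbb Z_{\ge0}$ giving the multiplicities of the characters in its tangent representation. The points of type $q$ form a closed manifold $F_q$ of dimension $q(0)$. Its normal bundle splits into eigenbundles $\nu_\rho$ of rank $q(\rho)$, for $\rho\ne0$. Put
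$$e(q)=\prod_{\rho\ne0}\rho^{\,q(\rho)}\in R .$$

Lü's *linear independence property* [7, §2] is the following condition.

> **(LI)** For each $p$, the elements $1/e(q)\in K$ are linearly independent over $\mathbb F_2$, where $q$ runs over the types that occur and have $q(0)=p$. For $p=0$, types occurring at an even number of points are omitted.

### Previous results

Boardman [1] proved that an involution bounds if $n>\frac52\dim F$. Lü [6] proved that $n>2\dim F$ suffices for involutions with $w(F)=1$. For general $k$, the main theorem of [7] is the following.

> **Statement L** ([7, Theorem 1.1]). If $w(F)=1$, (LI) holds, and $n>2^k\dim F$, then $M$ bounds equivariantly.

Nonbounding examples due to Stong [7, Example 1] satisfy $w(F)=1$ and (LI), and have $n=2^k\dim F$. More recently, Haution [4] determined the restrictions on fixed-locus dimension imposed by the Chern numbers of an algebraic variety. His results concern the nonequivariant cobordism class. I know of no earlier correction to Statement L.

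### What is new

**Statement L is false, so it has no proof at its stated strength.** We replace it by the optimal true statement of the same form.

**Theorem 1.** The Wu manifold $SU(3)/SO(3)$, of dimension $5$, has a nonbounding $(\mathbb Z_2)^2$-action that satisfies (LI) and whose fixed set consists of two points and a circle.

**Theorem 2.** If $w(F)=1$, (LI) holds, and
$$n>(2^{k+1}-2)\dim F,$$
then $M$ bounds equivariantly.

**Theorem 3.** For every $k\ge1$ and every $d\in\{1,2,4,8,\dots\}$ there is a nonbounding $(\mathbb Z_2)^k$-action satisfying $w(F)=1$ and (LI), with $\dim F=d$ and $n=(2^{k+1}-2)d$.

For $k=1$, Theorem 2 is exactly Statement L. For every $k\ge2$, Theorem 3 contradicts Statement L.

The proof of Theorem 2, in §3, is independent of the other sections. It follows the localization method of Kosniowski and Stong [5] and Lü's descent on the dimension of fixed components, with different test polynomials. It needs no partitions, no connected sums, and no separate argument for isolated points. Sections 2 and 4 show that the change of constant is necessary.

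### Standard facts used

**(A) Localization** [5]. Let $f\in R[x_1,\dots,x_n]$ be symmetric in the $x_i$ and homogeneous of total degree less than $n$. Then
$$\sum_q\left\langle \frac{f(z_i,\ \rho+y_{\rho,i})}{\prod_{\rho\neq0}\prod_i(\rho+y_{\rho,i})},\,[F_q]\right\rangle=0\quad\text{in }K.$$
Here the $z_i$ and the $y_{\rho,i}$ are the formal Stiefel–Whitney roots of $TF_q$ and of $\nu_\rho$.

**(B) Fixed data determine the bordism class** [8], [2]. The action bounds if each $F_q$ bounds together with its *list* of bundles $(\nu_\rho)_{\rho\ne0}$. The latter holds if and only if all characteristic numbers formed from the classes $w_j(F_q)$ and $w_j(\nu_\rho)$ vanish.

**(C) A nonbounding criterion.** If some type with $q(0)=0$ occurs at exactly one point, the action does not bound. Indeed, in a null-bordism the isolated fixed points of $M$ are joined in pairs by fixed arcs, and the normal representation is constant along each arc.

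## 2. A counterexample

*Proof of Theorem 1.* Use the standard model
$$W=\{A\in SU(3):A^T=A\}\cong SU(3)/SO(3).$$
Let $J=\operatorname{diag}(-1,-1,1)$, and consider the commuting involutions
$$s(A)=\bar A,\qquad t(A)=JAJ.$$
Let $a,b\in V$ be the basis dual to $s,t$, and put $c=a+b$.

A fixed matrix has the form $\operatorname{diag}(B,\det B)$ with $B\in O(2)$ symmetric. Such a $B$ is $\pm I$ or a reflection. Thus $F$ consists of the points $I$ and $J$ and a circle through $\operatorname{diag}(1,-1,-1)$. In particular, $w(F)=1$.

At a fixed matrix $D=\operatorname{diag}(d_1,d_2,d_3)$, the tangent space consists of the symmetric matrices $Z$ with $DZ\in\mathfrak{su}(3)$. Explicitly,
$$\bar Z_{ij}=-d_id_jZ_{ij},\qquad \sum_i d_iZ_{ii}=0 .$$
So $s$ multiplies $Z_{ij}$ by $-d_id_j$, while $t$ multiplies it by $J_{ii}J_{jj}$. This gives the following characters, where $0$ is the trivial one.

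| $D$ | diagonal entries | $Z_{12}$ | $Z_{13}$ | $Z_{23}$ | $e(q)$ |
|---|---|---|---|---|---|
| $I$ | $a,a$ | $a$ | $c$ | $c$ | $a^3c^2$ |
| $J$ | $a,a$ | $a$ | $b$ | $b$ | $a^3b^2$ |
| $\operatorname{diag}(1,-1,-1)$ | $a,a$ | $0$ | $b$ | $c$ | $a^2bc$ |

The elements $1/(a^3c^2)$ and $1/(a^3b^2)$ are distinct and nonzero, hence independent over $\mathbb F_2$. There is only one circle, so (LI) holds. By (C), the action does not bound. ∎

Since $5>2^2\cdot1$, this disproves Statement L.

**Where the argument of [7] fails.** Its test functions are symmetric functions of the $P(x_i)$, where $P(x)=\prod_{\sigma\in V}(x+\sigma)$. Since $P(\rho+y)=P(y)$ for every $\rho$, they detect only characteristic numbers of the Whitney sum $\bigoplus\nu_\rho$. Fact (B) requires those of the list $(\nu_\rho)$.

The circle in $W$ shows the difference. Put $\varepsilon_\rho=\langle w_1(\nu_\rho),[S^1]\rangle$. Then (A) with $f=1$ gives
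$$\frac{\varepsilon_a}{a}+\frac{\varepsilon_b}{b}+\frac{\varepsilon_c}{c}
=a^2bc\left(\frac1{a^3b^2}+\frac1{a^3c^2}\right)=\frac1b+\frac1c .$$
Hence $\nu_a$ is trivial, while $\nu_b$ and $\nu_c$ are Möbius bundles. The Whitney sum is trivial, but the list does not bound.

## 3. Proof of Theorem 2

For $\rho\ne0$ put
$$P_\rho(x)=x\,(x+\rho)\prod_{\sigma\ne0,\rho}(x+\sigma)^2 .$$
This polynomial is homogeneous of degree $N=2^{k+1}-2$. It satisfies $P_\rho(0)=0$, and modulo $y^2$ we have
$$P_\rho(\rho+y)\equiv\kappa_\rho\,y,\qquad P_\rho(\sigma+y)\equiv0\quad(\sigma\ne0,\rho),$$
where $\kappa_\rho=\rho\prod_{\sigma\ne0,\rho}(\rho+\sigma)^2\ne0$.

Let $f_{\rho,j}$ be the $j$-th elementary symmetric function of $P_\rho(x_1),\dots,P_\rho(x_n)$. It has degree $Nj$. Call a monomial in the classes $w_i(\nu_\sigma)$ a *normal monomial*; we include the monomial $1$. Since $w(F)=1$, we may set all $z_i=0$ in (A). Then, on every $F_q$,
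$$f_{\rho,j}=\kappa_\rho^{\,j}\,w_j(\nu_\rho)+\bigl(\text{an $R$-combination of normal monomials of degree}>j\bigr).\tag{1}$$

Suppose that $M$ does not bound. By (B), some normal monomial
$$\omega=w_{j_1}(\nu_{\rho_1})\cdots w_{j_m}(\nu_{\rho_m})$$
has nonzero value on some $[F_q]$. Choose such an $\omega$ of largest degree $p$, so that $p\le\dim F$. The polynomial $f=f_{\rho_1,j_1}\cdots f_{\rho_m,j_m}$ has degree $Np<n$, so (A) applies to it.

Put $\kappa=\prod_i\kappa_{\rho_i}^{j_i}\ne0$. By (1), the integrand on $F_q$ is $\kappa\,\omega/e(q)$ plus a $K$-combination of normal monomials of degree greater than $p$. These monomials evaluate to zero by the choice of $p$. Therefore
$$\sum_{q(0)=p}\frac{\langle\omega,[F_q]\rangle}{e(q)}=0 .$$
The coefficients lie in $\mathbb F_2$ and are not all zero. (For $p=0$ they are the parities of the sets $F_q$.) This contradicts (LI). ∎

## 4. The constant is best possible

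We construct the examples with $d=1$ by induction on $k$, starting from $\mathbb RP^2$. Each step turns an $n$-manifold into a $(2n+2)$-manifold. It combines the doubling in Stong's example [7, Example 1] with a variant of the Conner–Floyd construction of bundles over a circle [3].

### 4.1 The construction

Let $M$ be a $G$-manifold, and fix a basis $u,v_1,\dots,v_{k-1}$ of $V$. Let $G'=(\mathbb Z_2)^{k+1}$ have character group $V'$, with basis $a,b,\xi_1,\dots,\xi_{k-1}$. Put $c=a+b$.

For $\lambda\in\{a,b,c\}$, let $\pi_\lambda:V'\to V$ be the linear map that sends $\xi_i$ to $v_i$, sends $\lambda$ to $0$, and sends the other two of $a,b,c$ to $u$. Write $[\lambda]$ for the indicator function of $\lambda$ on $V'$.

**Doubling.** The dual of $\pi_c$ identifies $G$ with $\ker c\subset G'$. Let $G$ act diagonally on $M\times M$, and let a chosen element outside $\ker c$ exchange the factors. The fixed set of this $G'$-action is the diagonal copy of $F$. Each tangent character is replaced by its two extensions to $G'$, so the type $q$ becomes $q\pi_c$.

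**Twisting.** For $\lambda\in\{a,b,c\}$, let $h\in G'$ be the nonidentity element killed by $\lambda$ and by all the $\xi_i$. The linear map $\tau_\lambda(\rho)=\rho+\rho(h)\lambda$ fixes $\lambda$ and the $\xi_i$, and exchanges the other two of $a,b,c$.

For a closed $G'$-manifold $X$, put
$$T_\lambda X=(S^1\times X)\big/\bigl((\zeta,x)\sim(-\zeta,hx)\bigr),\qquad S^1\subset\mathbb C.$$
Let $g\in G'$ send $[\zeta,x]$ to $[\zeta,gx]$ if $\lambda(g)=0$, and to $[\bar\zeta,gx]$ if $\lambda(g)=1$.

All fixed points lie in the two fibres over $\zeta=\pm1$ and $\zeta=\pm\sqrt{-1}$. Both fibres have normal character $\lambda$. The element $g$ acts on the first as $g$, and on the second as $gh^{\lambda(g)}$. Hence each fixed component of $X$ of type $r$ gives two copies of itself in $T_\lambda X$, of types
$$r+[\lambda]\qquad\text{and}\qquad r\tau_\lambda+[\lambda].$$

Now define
$$M'=T_c\,T_a(M\times M).$$
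It has dimension $2n+2$. We have $\pi_c\tau_a=\pi_b$, $\pi_c\tau_c=\pi_c$ and $\pi_b\tau_c=\pi_a$. So each fixed component of $M$ of type $q$ gives four copies of itself in $M'$, of types
$$\begin{aligned}
\theta_1q&=q\pi_c+[a]+[c], &\qquad \theta_2q&=q\pi_b+[a]+[c],\\
\theta_3q&=q\pi_c+[b]+[c], &\qquad \theta_4q&=q\pi_a+[b]+[c].
\end{aligned}\tag{2}$$

Let $M_1$ be $\mathbb RP^2$ with the involution $[x_0:x_1:x_2]\mapsto[-x_0:x_1:x_2]$, and put $M_{k+1}=M_k'$. The character $a$ of each step serves as the character $u$ of the next. Then $\dim M_k=2^{k+1}-2$, and the fixed set of $M_k$ consists of $4^{k-1}$ points and $4^{k-1}$ circles.

It remains to check (LI) and nonbounding.

### 4.2 An algebraic lemma

Let $L\subset K$ be the subfield generated by the elements $\rho(\rho+u)$, for $\rho\in V$. This expression is additive in $\rho$, so $L$ is generated by the elements $\ell_i=v_i(v_i+u)$.

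The monomials $v^I=\prod_{i\in I}v_i$, for $I\subset\{1,\dots,k-1\}$, form a basis of $K$ over $L(u)$. Indeed, they span, and the translations $v_i\mapsto v_i+u$ generate $2^{k-1}$ automorphisms over $L(u)$. Counting transcendence degrees shows that $u$ is transcendental over $L$.

Let $K'$ be the fraction field of $\operatorname{Sym}V'$. For $\lambda\in\{a,b,c\}$ define $j_\lambda:K\to K'$ by $j_\lambda(\pi_\lambda\rho)=\rho(\rho+\lambda)$. Explicitly,
$$j_\lambda u=abc/\lambda,\qquad j_\lambda v_i=\xi_i^2+\lambda\xi_i .$$
These $k$ elements together with $\lambda$ generate a field over which $K'$ is algebraic. They are therefore algebraically independent, and $j_\lambda$ is a field embedding. It doubles degrees.

All three embeddings send $\ell_i$ to $\xi_i(\xi_i+a)(\xi_i+b)(\xi_i+c)$, so we may identify $L$ with its common image in $K'$. The same argument as above, using translations of the $\xi_i$ by $0,a,b,c$, shows that the monomials $\prod\xi_i^{m_i}$ with $0\le m_i\le3$ form a basis of $K'$ over $L(a,b)$. It also shows that $a,b$ are algebraically independent over $L$.

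**Lemma 4.** Let each of $A,B,C,D\in K$ be zero or homogeneous of even degree. If
$$b\,(j_cA+j_bB)+a\,(j_cC+j_aD)=0,$$
then $A=B\in L$ and $C=D\in L$.

*Proof.* Write $A=\sum_IA_I(u)\,v^I$ with $A_I\in L(u)$, and likewise for $B,C,D$. The Euler derivation $u\partial_u+\sum v_i\partial_{v_i}$ kills homogeneous elements of even degree. It therefore kills $L$ and $A,B,C,D$. Hence
$$u\,\frac{dA_I}{du}=|I|\,A_I,\quad\text{and likewise for }B_I,C_I,D_I.\tag{3}$$

We have $j_\lambda v^I=\prod_{i\in I}(\xi_i^2+\lambda\xi_i)$. For $J\subset I$ with $|J|=m$, take the coefficient of $\prod_{i\in J}\xi_i\prod_{i\in I\setminus J}\xi_i^2$ in the hypothesis. This gives
$$c^m\bigl(bA_I(ab)+aC_I(ab)\bigr)+b^{m+1}B_I(ac)+a^{m+1}D_I(bc)=0\qquad(0\le m\le|I|).\tag{4}$$

Any two of $ab,ac,bc$ are algebraically independent over $L$. For example, $ab+ac=a^2$, so $a$ and $b$ are algebraic over $L(ab,ac)$. Thus a rational function of one of them can equal a rational function of another only if both functions are constants in $L$.

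If $|I|\ge2$, equations (4) for $m=0,1,2$ form a Vandermonde system with distinct nodes $c,b,a$. Hence $B_I=D_I=0$.

If $|I|=1$, add $c$ times the equation for $m=0$ to the equation for $m=1$. The result is $ab\,(B_I(ac)+D_I(bc))=0$. So $B_I=D_I\in L$, and (3) gives $B_I=D_I=0$.

In both cases (4) reduces to $bA_I(ab)=aC_I(ab)$. Since $a/b\notin L(ab)$, we also get $A_I=C_I=0$.

Only $I=\varnothing$ remains. By (3), all four coefficient functions then have derivative zero. Applying the derivations $\partial/\partial b$ and $\partial/\partial a$ of $L(a,b)$ over $L$ to (4) gives
$$A_\varnothing(ab)=B_\varnothing(ac),\qquad C_\varnothing(ab)=D_\varnothing(bc).$$
Hence $A=B\in L$ and $C=D\in L$. ∎

### 4.3 The induction

For a type $q$ of an $n$-manifold, put
$$\mu(q)=u^{q(0)}/e(q).$$
This is homogeneous of degree $2q(0)-n$, which is even for $M_k$. For a set $S$ of types, put $\mu(S)=\sum_{q\in S}\mu(q)$. Call $q$ *periodic* if $q(\rho+u)=q(\rho)$ for all $\rho\in V$, including $\rho=0$.

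**Proposition 5.** For $p=0,1$, let $Q^p$ be the set of types of the $p$-dimensional fixed components of $M_k$.

1. If $S\subset Q^p$ and $\mu(S)=0$, then $S$ is empty.
2. If $S\subset Q^p$ and $\mu(S)\in L$, then every member of $S$ is periodic.
3. Some nonperiodic type in $Q^0$ occurs at exactly one point.

*Proof.* For $k=1$ we have $L=\mathbb F_2$. The isolated point is nonperiodic and has $\mu=u^{-2}$. The circle is periodic and has $\mu=1$. All three assertions hold.

Assume them for $M=M_k$, of dimension $n$. Use primes for the corresponding objects of $M'$, whose distinguished character is $a$. Note that $L'=j_aK$.

For $q\in Q^p$ we have $e(q\pi_\lambda)=\lambda^p\,j_\lambda e(q)$, and therefore
$$j_\lambda\mu(q)=(abc)^p/e(q\pi_\lambda).$$
Given subsets $S_1,\dots,S_4\subset Q^p$, put
$$g_i=\mu(S_i),\qquad \Sigma=\sum_{i=1}^4\sum_{q\in S_i}\mu'(\theta_iq).$$
By (2),
$$a(bc)^{p+1}\,\Sigma=b\,(j_cg_1+j_bg_2)+a\,(j_cg_3+j_ag_4).\tag{5}$$

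Suppose $\Sigma\in L'$. Since $bc=j_au$, the left side of (5) equals $a\,j_aH$ for some $H\in K$. Since $j_a$ is injective and doubles degrees, $H$ is zero or homogeneous of degree $2p-n$, like the $g_i$. Lemma 4, applied to $g_1,g_2,g_3,g_4+H$, now gives
$$\Sigma\in L'\quad\Longrightarrow\quad g_1=g_2\in L\ \text{ and }\ g_3\in L.\tag{6}$$

*Assertions 1 and 2.* Let $S$ be a set of types of $p$-dimensional fixed components of $M'$, with $\mu'(S)\in L'$. Write each member of $S$ once as $\theta_iq$, with $i$ as large as possible, and put that $q$ into $S_i$. Then $\Sigma=\mu'(S)$.

The maps $\pi_a,\pi_b,\pi_c$ agree modulo $u$. So a periodic $q$ satisfies $\theta_1q=\theta_2q$ and $\theta_3q=\theta_4q$. By our choice of $i$, neither $S_1$ nor $S_3$ contains a periodic type.

By (6) and assertion 2 for $M$, both $S_1$ and $S_3$ are empty. Then $g_2=g_1=0$, so $S_2$ is empty by assertion 1 for $M$. Thus $S=\theta_4S_4$.

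Every type $\theta_4q=q\pi_a+[b]+[c]$ is invariant under translation by $a$. This proves assertion 2 for $M'$. If moreover $\mu'(S)=0$, then (5) gives $g_4=0$, so $S_4$ is empty too. This proves assertion 1.

*Assertion 3.* Let $q^*\in Q^0$ be nonperiodic and occur exactly once. The type $\theta_1q^*$ is nonperiodic, since its value is zero at $0$ and positive at $a$.

Suppose $\theta_1q^*=\theta_iq$ with $i\ne1$ and $q\in Q^0$. Take $S_1=\{q^*\}$, $S_i=\{q\}$, and the other two sets empty. Then $\Sigma=0$, so (6) gives $\mu(q^*)\in L$. This contradicts assertion 2 for $M$. Since $\theta_1$ is injective, $\theta_1q^*$ occurs exactly once. ∎

### 4.4 Proof of Theorem 3

The fixed set of $M_k$ consists of points and circles, so $w(F)=1$. Assertion 1 of Proposition 5 gives (LI), because the factor $u^p$ is the same for all types in $Q^p$. Assertion 3 and (C) show that $M_k$ does not bound. This settles the case $d=1$.

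To pass from $d$ to $2d$, let $M$ be the example already constructed, and let $G$ act diagonally on $M\times M$. For each unordered pair of distinct fixed components $C,C'$ of $M$, remove small open invariant tubular neighbourhoods of $C\times C'$ and $C'\times C$, chosen to correspond under the exchange of factors. Glue their boundaries by that exchange, which is $G$-equivariant.

The result is a closed $G$-manifold of dimension $2n$. Its fixed components are the products $C\times C$, which are points or tori, so $w(F)=1$. If $C$ has type $q$, then $C\times C$ has type $2q$, and $1/e(2q)=(1/e(q))^2$. Squaring is additive and injective on $K$, so linear independence is preserved. A type that occurred at exactly one isolated point gives a type with the same property, so the new action does not bound, by (C). Iterating gives every power of two. ∎

## References

1. J. M. Boardman, *On manifolds with involution*, Bull. Amer. Math. Soc. **73** (1967), 136–138.
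2. P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.
3. P. E. Conner and E. E. Floyd, *Fibring within a cobordism class*, Michigan Math. J. **12** (1965), 33–47.
4. O. Haution, *Dimension of fixed loci of diagonalizable groups via algebraic cobordism*, arXiv:2602.17451.
5. C. Kosniowski and R. E. Stong, *$(\mathbb Z_2)^k$-actions and characteristic numbers*, Indiana Univ. Math. J. **28** (1979), 725–743.
6. Z. Lü, *Involutions with $W(F)=1$*, Proc. Amer. Math. Soc. **128** (2000), 307–313.
7. Z. Lü, *$(\mathbb Z_2)^k$-actions with $w(F)=1$*, Proc. Amer. Math. Soc. **133** (2005), 3721–3733; arXiv:math/0503085. References to its text follow the arXiv version.
8. R. E. Stong, *Equivariant bordism and $(\mathbb Z_2)^k$ actions*, Duke Math. J. **37** (1970), 779–785.
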